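\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof for the minimum positive uniform Tur\'an density of $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform Tur\'an density, Palette, Exchangeable random hypergraph}

\begin{abstract}
Reiher, R\"odl and Schacht [\textit{J. London Math. Soc., 2018}] showed that the uniform Tur\'an density $\pi_{k-2}(F)$ of a $k$-graph $F$ never lies strictly between $0$ and $k^{-k}$. Extending work of Garbe, Kr\'al' and Lamaison on $3$-graphs, Lin, Wang and Zhou found a condition that forces $\pi_{k-2}(F)=k^{-k}$, and infinitely many $k$-graphs that meet it. Their proof relies on the hypergraph regularity method, and so does the later approach through palettes.

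We give a short, self-contained proof of their theorem for all $k\ge3$, with no regular partitions and no counting or embedding lemma. The upper bound comes from the symmetry of an infinite random sample of vertices and from one Ramsey-type lemma about random variables of mean zero. The argument also reproves that palettes determine $\pi_{k-2}(F)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and let $\binom Vk$ be the family of $k$-subsets of a set $V$. A \emph{$k$-graph} $F$ consists of a finite vertex set $V(F)$ and an edge set $E(F)\subseteq\binom{V(F)}k$. Its \emph{shadow} $\partial F$ is the family of $(k-1)$-sets that lie in an edge. For a subset $Y=\{y_1<\dots<y_k\}$ of an ordered set, we say that $y_\ell$ has \emph{rank} $\ell$ in $Y$, and we write
\[
Y_\ell=Y\setminus\{y_\ell\}.
\]
Throughout, $k\ge3$ is fixed and the forbidden $k$-graph $F$ has at least one edge.

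\subsection{Tur\'an problems in hypergraphs}
The \emph{Tur\'an density} $\pi(F)$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free $k$-graph on $n$ vertices. Few of its values are known (see~\cite{Keevash}), but its behavior near zero is understood. By a theorem of Erd\H os~\cite{Erdos}, it is zero when $F$ is $k$-partite, and otherwise it is at least $k!/k^k$. This paper concerns the analogous gap for host hypergraphs whose edges are evenly spread.

\subsection{Tur\'an problems in uniformly dense hypergraphs}
Such problems were first posed by Erd\H os and S\'os~\cite{ES} for $3$-graphs. The version for general $k$ is due to Reiher, R\"odl and Schacht~\cite{RRS-Mantel}. For a $(k-2)$-graph $G$, let $\mathcal K_k(G)$ be the family of $k$-sets all of whose $(k-2)$-subsets are edges of $G$.

\begin{definition}
A $k$-graph $H=(V,E)$ is \emph{$(d,\mu,k-2)$-dense} if every $(k-2)$-graph $G$ on $V$ satisfies
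\begin{equation}\label{eq:dense}
|\mathcal K_k(G)\cap E|\ge d\,|\mathcal K_k(G)|-\mu|V|^k.
\end{equation}
The \emph{uniform Tur\'an density} $\pi_{k-2}(F)$ is the supremum of those $d\in[0,1]$ for which arbitrarily large $F$-free $(d,\mu,k-2)$-dense $k$-graphs exist for every $\mu>0$.
\end{definition}

Call an ordering of $V(F)$ \emph{vanishing} if, for all edges $Y,Y'$ of $F$, the equality $Y_i=Y'_j$ implies $i=j$. In that case the sets $Y_\ell$ with $Y\in E(F)$ are said to be \emph{$\ell$-type} in $F$. Reiher, R\"odl and Schacht~\cite{RRS-vanishing} showed that $\pi_{k-2}(F)=0$ if $F$ has a vanishing ordering, and that $\pi_{k-2}(F)\ge k^{-k}$ otherwise. They asked whether this bound is sharp for $k=3$, and Garbe, Kr\'al' and Lamaison~\cite{GKL} proved that it is. Lin, Wang and Zhou settled all uniformities with the following criterion and examples.

\begin{theorem}[\cite{LWZ}]\label{thm:main}
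Suppose that a $k$-graph $F$ has the following two properties.
\begin{enumerate}
\item[$(\clubsuit)$] No ordering of $V(F)$ is vanishing.
\item[$(\spadesuit)$] Whenever $1\le i<j\le k$, the edges of $F$ can be partitioned into spanning subhypergraphs $F^1$ and $F^2$ with a common vanishing ordering, under which every member of $\partial F^1\cap\partial F^2$ is $i$-type in $F^1$ and $j$-type in $F^2$.
\end{enumerate}
Then $\pi_{k-2}(F)=k^{-k}$.
\end{theorem}

\begin{theorem}[\cite{LWZ}]\label{thm:example}
For $t\ge k-2$, let $F^{(k)}_t$ be the $k$-graph on $3t+k+2$ vertices whose edges are the sets of $k$ consecutive terms of the sequences
\begin{align*}
P_b&=(a_1,\dots,a_{k-1},b_0,\dots,b_t,c_t),\\
P_c&=(a_1,\dots,a_{k-1},c_0,\dots,c_t,d_t),\\
P_d&=(a_1,\dots,a_{k-1},d_0,\dots,d_t,b_t).
\end{align*}
Then $\pi_{k-2}(F^{(k)}_t)=k^{-k}$.
\end{theorem}

The proof in~\cite{LWZ} has two parts. The first passes to so-called reduced $k$-graphs. It uses the hypergraph regularity lemma, the dense counting lemma, an embedding lemma, and a partite reformulation of $\pi_{k-2}$ from~\cite[Proposition~2.5]{RRS-Mantel}. The second embeds $F$ in a reduced $k$-graph through a series of Ramsey-type lemmas. Today the second part is best expressed through palettes, which go back to R\"odl~\cite{Rodl} and Reiher~\cite{Reiher}.

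\begin{definition}
A \emph{palette} on $s$ colors is a set $\mathscr P\subseteq[s]^k$ of ordered $k$-tuples, and its \emph{density} is $|\mathscr P|/s^k$. It \emph{colors} $F$ if there are an ordering of $V(F)$ and a map $\varphi\colon\partial F\to[s]$ with $(\varphi(Y_1),\dots,\varphi(Y_k))\in\mathscr P$ for all $Y\in E(F)$.
\end{definition}

Lamaison~\cite{Lamaison} proved for $k=3$, and Lin, Sun, Wang and Zhou~\cite{LSWZ} for all $k$, that $\pi_{k-2}(F)$ is the supremum of the densities of the palettes that do not color $F$. Theorem~\ref{thm:main} follows from this in a few lines, and that is the simplest earlier route we know. It does not avoid regularity, however. The proof in~\cite{LSWZ} starts from the reduction in~\cite{LWZ} and adds a contraction lemma for reduced $k$-graphs.

\subsection{Our results}
We prove Theorems~\ref{thm:main} and~\ref{thm:example} without using any of the results above. The proof goes through the two halves of the palette theorem.

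\begin{theorem}[\cite{LWZ}]\label{thm:lower}
If a palette of density $d$ does not color $F$, then $\pi_{k-2}(F)\ge d$.
\end{theorem}

\begin{theorem}[\cite{Lamaison,LSWZ}]\label{thm:upper}
For every $\eps>0$, some palette of density at least $\pi_{k-2}(F)-\eps$ does not color $F$.
\end{theorem}

Theorem~\ref{thm:lower} is the usual random construction. Our contribution is a proof of Theorem~\ref{thm:upper} that needs only Ramsey's theorem and textbook probability. It has two steps.

First, we sample infinitely many vertices from large uniformly dense $F$-free $k$-graphs and pass to a limit. After a suitable conditioning, the links of the $(k-1)$-sets are independent, and they serve as colors. This step replaces the whole regularity method. The limit object and its independence property (Lemma~\ref{lem:indep}) are classical. They belong to the theory of exchangeable arrays of Aldous~\cite{Aldous}, Hoover~\cite{Hoover} and Kallenberg~\cite{Kallenberg}, surveyed by Austin~\cite{Austin}, and Tao~\cite{Tao} used them to prove the hypergraph removal lemma. We include the short proof, and we show that~\eqref{eq:dense} survives the conditioning (Lemma~\ref{lem:density}). Li and Liu~\cite{LiLiu} recently applied spreadable random hypergraphs to zero uniform Tur\'an densities, but they obtain these objects from the regularity lemma.

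Second, we extract a finite palette by the method of conditional expectations. Three ideas here come from Lamaison~\cite{Lamaison}: choosing colors in rounds, ignoring tuples that use a round twice, and applying Ramsey's theorem to the position of an obstruction. Related selection lemmas appear in~\cite{RRS-vanishing,GKL,LWZ}. Our selection lemma (Lemma~\ref{lem:select}) assumes only that certain random variables have mean zero. As a result, each round picks a single color, one quantity is tracked for each $k$-set, and no concentration estimate is needed.

\subsection*{Organization}
Section~\ref{sec:lower} contains the random construction. The two steps above are carried out in Sections~\ref{sec:sample} and~\ref{sec:upper}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}, check its hypotheses for $F^{(k)}_t$ in Section~\ref{sec:example}, and end with some remarks.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

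This argument is the one in~\cite{LWZ}. It uses the bounded differences inequality.

\begin{lemma}[{\cite[Corollary 2.27]{JLR}}]\label{lem:azuma}
Let $f$ be a function of $N$ independent random variables that changes by at most $c$ when one variable is changed. Then $\mathbb P(f\le\E f-\lambda)\le\exp(-\lambda^2/(2Nc^2))$ for all $\lambda\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathscr P\subseteq[s]^k$ be the palette. Choose $\varphi\colon\binom{[n]}{k-1}\to[s]$ uniformly at random, and let $H$ have as edges the sets $Y\in\binom{[n]}k$ with $(\varphi(Y_1),\dots,\varphi(Y_k))\in\mathscr P$. Since $\mathscr P$ colors every subhypergraph of $H$, there is no copy of $F$ in $H$.

Fix $\mu>0$. For a given $G$, the variable $|\mathcal K_k(G)\cap E(H)|$ has mean $d|\mathcal K_k(G)|$, and one value of $\varphi$ affects it by at most $n$. By Lemma~\ref{lem:azuma}, inequality~\eqref{eq:dense} fails with probability at most $\exp(-\mu^2n^{k-1}/2)$. There are at most $2^{n^{k-2}}$ choices of $G$, so $H$ is $(d,\mu,k-2)$-dense with probability tending to~$1$.
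\end{proof}

\section{The sampling method}\label{sec:sample}

The aim of this section is the following substitute for reduced $k$-graphs.

\begin{proposition}\label{prop:model}
Let $d=\pi_{k-2}(F)$ and $\eps>0$. There are independent random variables $\omega_X$, $X\in\binom{\N}{k-1}$, with values in a measurable space $\Omega$, and measurable functions $w_Y\colon\Omega^k\to[0,1]$, $Y\in\binom{\N}k$, such that the variables $W_Y=w_Y(\omega_{Y_1},\dots,\omega_{Y_k})$ satisfy the following.
\begin{enumerate}[label={\rm(\textbf{A\arabic*})}]
\item\label{A1} $\E W_Y\ge d-\eps$ for every $Y$.
\item\label{A2} For every copy $F'$ of $F$ with vertices in $\N$, almost surely $\prod_{Y\in E(F')}W_Y=0$.
\end{enumerate}
\end{proposition}

Here and in the next section we use Ramsey's theorem. Given a coloring of $p$-sets, a set is \emph{homogeneous} if all its $p$-subsets have the same color.

\begin{theorem}[Ramsey~\cite{Ramsey}]\label{thm:ramsey}
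Let $p,r,m\in\N$. Every $r$-coloring of $\binom{\N}p$ has an infinite homogeneous set. If $N$ is large enough in terms of $p,r,m$, then every $r$-coloring of $\binom{[N]}p$ has a homogeneous $m$-set.
\end{theorem}

\subsection{An infinite sample}
Let $d=\pi_{k-2}(F)$. A $(d-\mu,\mu,k-2)$-dense $k$-graph is also $(d,2\mu,k-2)$-dense. Hence for each $n$ there is an $F$-free $(d,1/n,k-2)$-dense $k$-graph $H_n$ with at least $n$ vertices. Choose $x_v\in V(H_n)$ for $v\in\Z$ independently and uniformly. For $e\in\binom{\Z}k$, put $\xi_e=1$ if $\{x_v:v\in e\}\in E(H_n)$, and $\xi_e=0$ otherwise.

A \emph{cylinder event} prescribes the values of finitely many $\xi_e$. There are countably many such events, so all their probabilities converge along some subsequence of the integers $n$. By Kolmogorov's extension theorem, the limits define a random array $\xi=(\xi_e)$, which has two properties.
\begin{enumerate}[label={\rm(\textbf{B\arabic*})}]
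\item\label{B1} For every injection $\tau\colon\Z\to\Z$, the array $(\xi_{\tau(e)})$ has the same law as $\xi$.
\item\label{B2} For every copy $F'$ of $F$ with vertices in $\Z$, almost surely $\prod_{e\in E(F')}\xi_e=0$.
\end{enumerate}
Indeed, \ref{B1} holds for each $n$. In the sample from $H_n$, the product in~\ref{B2} vanishes unless two of the $x_v$ with $v\in V(F')$ coincide, which has probability $O(1/n)$.

Let $Z=\Z\setminus\N$. We sort the coordinates of $\xi$ by their trace on $\N$, writing
\[
\xi^S=(\xi_e: e\cap\N=S)\qquad\text{and}\qquad\zeta=(\xi_e:|e\cap\N|\le k-2).
\]
For $Y\in\binom{\N}k$, the family $\xi^Y$ is the single bit $\xi_Y$. For $X\in\binom{\N}{k-1}$, the family $\xi^X$ records which vertices of $Z$ extend $X$ to an edge, and we regard it as an element of $\Omega=\{0,1\}^Z$.

\subsection{Conditional independence}
The first lemma depends only on the symmetry~\ref{B1}.

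\begin{lemma}\label{lem:indep}
The variables $\xi^X$, $X\in\binom{\N}{k-1}$, are conditionally independent given $\zeta$. Moreover, there are measurable $[0,1]$-valued functions $u_Y$ such that, for every finite $\mathcal Y\subseteq\binom{\N}k$, almost surely
\begin{equation}\label{eq:product}
\E\Big[\prod_{Y\in\mathcal Y}\xi_Y\Bigm|\zeta\Big]
=\E\Big[\prod_{Y\in\mathcal Y}u_Y(\zeta,\xi^{Y_1},\dots,\xi^{Y_k})\Bigm|\zeta\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $j\in\{k-1,k\}$ and $S\in\binom{\N}j$, and consider the $\sigma$-algebras
\[
\mathcal A_S=\sigma(\xi_e:e\cap\N\subsetneq S)\ \subseteq\
\mathcal L_j=\sigma(\xi_e:|e\cap\N|<j)\ \subseteq\
\mathcal B_S=\sigma(\xi_e:S\not\subseteq e).
\]
Let $f$ be a real function of finitely many coordinates of $\xi^S$. As $Z$ is infinite, there is a bijection $\tau\colon\Z\to S\cup Z$ that fixes every vertex of $S$ and every vertex occurring in these coordinates. Replacing $\xi$ by $(\xi_{\tau(e)})$ leaves $f$ unchanged and turns $\mathcal B_S$ into $\mathcal A_S$. By~\ref{B1}, the variables $\E[f\mid\mathcal B_S]$ and $\E[f\mid\mathcal A_S]$ therefore have the same $L^2$-norm. The second is an orthogonal projection of the first, so
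\begin{equation}\label{eq:key}
\E[f\mid\mathcal B_S]=\E[f\mid\mathcal A_S].
\end{equation}
It follows that both are equal to $\E[f\mid\mathcal L_j]$.

Now take such a function $f_S$ for each $S$ in a finite family $\mathcal S\subseteq\binom{\N}j$. If $S'\ne S$, then $f_{S'}$ is $\mathcal B_S$-measurable. Conditioning first on $\mathcal B_S$ and using~\eqref{eq:key}, we can take out the factors one at a time:
\[
\E\Big[\prod_{S\in\mathcal S}f_S\Bigm|\mathcal L_j\Big]
=\prod_{S\in\mathcal S}\E[f_S\mid\mathcal A_S]
=\prod_{S\in\mathcal S}\E[f_S\mid\mathcal L_j].
\]
Since $\mathcal L_{k-1}=\sigma(\zeta)$, the case $j=k-1$ is the first assertion. For $j=k$, take $f_Y=\xi_Y$. The variable $\E[\xi_Y\mid\mathcal A_Y]$ is a measurable function $u_Y$ of $(\zeta,\xi^{Y_1},\dots,\xi^{Y_k})$, and conditioning the last display on $\zeta$ gives~\eqref{eq:product}.
\end{proof}

\subsection{Conditional density}
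Next we bound the conditional edge probabilities $D_Y=\E[\xi_Y\mid\zeta]$. The averaging in the following lemma is needed only when $k=3$.

\begin{lemma}\label{lem:density}
Let $M\subseteq\N$ have finite size $m\ge k$. Almost surely, the average of $D_Y$ over $Y\in\binom Mk$ is at least $d-3/m$.
\end{lemma}

\begin{proof}
Let $\bar\xi$ be the average of $\xi_Y$ over $Y\in\binom Mk$. We must show that
\begin{equation}\label{eq:test}
\E\big[(\bar\xi-d+3/m)\one_B\big]\ge0
\end{equation}
for all $B\in\sigma(\zeta)$. Each such event can be approximated by finite disjoint unions of cylinder events in the coordinates of $\zeta$, so we may assume that $B$ is one of these cylinder events. It then suffices to prove~\eqref{eq:test} up to an error $o(1)$ for the sample from $H_n=(V,E)$. For a $k$-tuple $x$ of vertices, let $\one_E(x)$ indicate that its entries form an edge.

\smallskip
\emph{Case $k\ge4$.} Fix $Y\in\binom Mk$ and the values $x_v$ for all $v\notin Y$. Each coordinate of $\zeta$ depends on at most $k-2$ of the remaining variables. So $B$ becomes a set of the form
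\[
K=\Big\{x\in V^Y: x|_J\in G_J\text{ for all }J\in\tbinom Y{k-2}\Big\},\qquad\text{where }G_J\subseteq V^J.
\]
Partition $V$ uniformly at random into parts $V_y$, $y\in Y$. Let $G$ be the $(k-2)$-graph whose edges are the underlying sets of the tuples in $G_J\cap\prod_{y\in J}V_y$, over all $J$. Since $k-2\ge2$, no member of $\mathcal K_k(G)$ has two vertices in one part. Hence $\mathcal K_k(G)$ corresponds bijectively to $K\cap\prod_{y\in Y}V_y$. A tuple with distinct entries lies in $\prod_{y\in Y}V_y$ with probability $k^{-k}$, and at most $k^2|V|^{k-1}$ tuples have a repeated entry. Taking expectations in~\eqref{eq:dense} therefore gives
\[
|V|^{-k}\sum_{x\in K}(\one_E(x)-d)\ge-(k^k+k^2)/n.
\]
Averaging over the fixed values and over $Y$, we obtain $\E[(\bar\xi-d)\one_B]\ge-o(1)$.

\smallskip
\emph{Case $k=3$.} Fix the values $x_v$ for all $v\notin M$. Now $B$ becomes a product $\prod_{y\in M}A_y$ with $A_y\subseteq V$. Its probability is $\alpha=\prod_y\alpha_y$, where $\alpha_y=|A_y|/|V|$, and we may assume that $\alpha>0$. For $(y,y',y'')\in M^3$, consider the mean of $\one_E$ on $A_y\times A_{y'}\times A_{y''}$. Write the average of these $m^3$ means as $d+\Delta$. At most a fraction $3/m$ of the triples in $M^3$ have a repeated entry. So, given the fixed values, the left side of~\eqref{eq:test} is at least $\alpha\Delta$.

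A $1$-graph $G$ is just a set of vertices. Put each $a\in V$ into $G$ independently with probability
\[
h(a)=\frac1m\sum_{y\in M}\frac{\alpha}{\alpha_y}\one_{A_y}(a)\le1.
\]
Take expectations in~\eqref{eq:dense}, pass to ordered triples, and add the at most $3|V|^2$ triples with a repeated entry. This gives
\[
\alpha^3\Delta=|V|^{-3}\sum_{x\in V^3}(\one_E(x)-d)\,h(x_1)h(x_2)h(x_3)\ge-9/n.
\]
If $\Delta<0$, then $(\alpha\Delta)^3\ge\alpha^3\Delta$ because $|\Delta|\le1$. Thus in all cases $\alpha\Delta\ge-(9/n)^{1/3}$, and averaging over the fixed values completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
The family $(\xi^X:X\in\binom{\N}{k-1})$ consists of countably many bits, so it has a regular conditional distribution given $\zeta$. For a value $z$ of $\zeta$, let $(\omega_X)$ have this distribution, and put $w_Y=u_Y(z,\cdot)$. By Lemma~\ref{lem:indep} and~\ref{B2}, for almost every $z$ the $\omega_X$ are independent, \ref{A2} holds, and $\E W_Y=D_Y(z)$ for all $Y$. Here we use that only countably many identities are involved. Fix such a $z$ at which the bound of Lemma~\ref{lem:density} also holds for every $M$.

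Color each $Y\in\binom{\N}k$ according to whether $D_Y(z)\ge d-\eps$, and take an infinite homogeneous set. By Lemma~\ref{lem:density} with $m>3/\eps$, the inequality holds for one of its $k$-subsets, and hence for all of them. Relabeling this set increasingly by $\N$ gives~\ref{A1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

A random variable of mean zero is nonnegative with positive probability. We need the following simultaneous form of this fact.

\begin{lemma}\label{lem:select}
For all $m\ge k$ and $\eta>0$ there is $N\ge m$ with the following property. Let $I\in\binom{\N}N$, and let $(g_{X,y})_{y\in I\setminus X}$, for $X\in\binom I{k-1}$, be independent random vectors whose entries lie in $[-1,1]$ and have mean zero. Then there is $M\in\binom Im$ such that, with positive probability,
\[
\sum_{y\in Y}g_{Y\setminus\{y\},y}\ge-\eta\qquad\text{for all }Y\in\tbinom Mk.
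\]
\end{lemma}

The entries within one vector may depend on each other arbitrarily. We derive the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=\pi_{k-2}(F)$. As $\eps$ is arbitrary, it is enough to find a palette of density at least $d-3\eps$ that does not color $F$. Choose $s\ge k$ so large that the set $\Lambda\subseteq[s]^k$ of tuples with distinct entries has size at least $(1-\eps)s^k$. Apply Proposition~\ref{prop:model}, and let $\omega^1,\dots,\omega^s$ be independent copies of the family $(\omega_X)$. For $c\in[s]^k$, put
\[
W_Y(c)=w_Y\big(\omega^{c_1}_{Y_1},\dots,\omega^{c_k}_{Y_k}\big).
\]
For $0\le r\le s$, let $W^r_Y(c)$ be obtained from $W_Y(c)$ by integrating out $\omega^{r+1},\dots,\omega^s$. Let $f^r_Y$ be the average of $W^r_Y(c)$ over $c\in\Lambda$.

We claim that for all $0\le r\le s$ and $m\ge k$ there is $M\in\binom{\N}m$ such that, with positive probability,
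\begin{equation}\label{eq:round}
f^r_Y\ge d-\eps-r\eps/s\qquad\text{for all }Y\in\tbinom Mk.
\end{equation}
For $r=0$ this is~\ref{A1}. For $r\ge1$, take $N$ from Lemma~\ref{lem:select} with $\eta=\eps/s$, and by induction take an $N$-set $I$ for which the claim holds at $r-1$. Fix any values of $\omega^1,\dots,\omega^{r-1}$ in the corresponding event.

Let $Y=\{y_1<\dots<y_k\}\subseteq I$ and $c\in\Lambda$. The difference $W^r_Y(c)-W^{r-1}_Y(c)$ is zero unless $c_\ell=r$ for some $\ell$. In that case $\ell$ is unique, so the difference is a function of $\omega^r_{Y_\ell}$ alone, with mean zero and values in $[-1,1]$. Thus
\[
f^r_Y-f^{r-1}_Y=\sum_{\ell=1}^k g_{Y_\ell,y_\ell},\qquad\text{where}\quad
g_{Y_\ell,y_\ell}=\frac1{|\Lambda|}\sum_{c\in\Lambda:\,c_\ell=r}\big(W^r_Y(c)-W^{r-1}_Y(c)\big).
\]
Each $g_{X,y}$ depends only on $\omega^r_X$, so Lemma~\ref{lem:select} applies. With positive probability over $\omega^r$, some $M\in\binom Im$ satisfies~\eqref{eq:round}. By Fubini's theorem, this also has positive probability over $\omega^1,\dots,\omega^r$. There are finitely many choices of $M$, and the claim follows.

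For every copy $F'$ of $F$ in $\N$ and every $\varphi\colon\partial F'\to[s]$, the family $(\omega_X^{\varphi(X)})_{X\in\partial F'}$ has the same law as $(\omega_X)_{X\in\partial F'}$. So~\ref{A2} shows that almost surely
\begin{equation}\label{eq:zero}
\prod_{Y\in E(F')}W_Y\big(\varphi(Y_1),\dots,\varphi(Y_k)\big)=0.
\end{equation}
Apply the claim with $r=s$ and with $m$ large in terms of $s$ and $F$. Fix an outcome at which~\eqref{eq:round} and all the countably many equations~\eqref{eq:zero} hold. For $Y\in\binom Mk$, the palette
\[
\mathscr P_Y=\{c\in[s]^k:W_Y(c)>0\}
\]
has at least $f^s_Y|\Lambda|\ge(d-3\eps)s^k$ elements. There are only $2^{s^k}$ palettes on $s$ colors. By Theorem~\ref{thm:ramsey}, there is a set $M'\subseteq M$ of size $|V(F)|$ on whose $k$-subsets $\mathscr P_Y$ is one and the same palette $\mathscr P$. Suppose that $\mathscr P$ colors $F$. Placing $F$ on $M'$ according to the witnessing ordering then makes every factor of some product~\eqref{eq:zero} positive, a contradiction.
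\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Fix an integer $q\ge3k/\eta$. Let $\mathcal T$ be the finite set of vectors $t\in[-1,1]^k$ whose entries are multiples of $1/q$ and have sum at least $-\eta$. For $M\in\binom Im$ and $t\in\mathcal T$, call $X\in\binom M{k-1}$ \emph{good for $(M,t)$} if, with positive probability,
\[
g_{X,y}\ge t_{\ell(y)}\quad\text{for all }y\in M\setminus X,\qquad\text{where $\ell(y)$ is the rank of $y$ in $X\cup\{y\}$}.
\]
If every $X$ is good for some fixed pair $(M,t)$, then by independence these events hold together with positive probability. In that case each sum in the lemma is at least $t_1+\dots+t_k\ge-\eta$, and we are done.

Otherwise, choose for each pair $(M,t)$ a set $X(M,t)$ that is not good. Color $M$ by the function that sends $t$ to the set of ranks occupied by $X(M,t)$ in $M$. The number of colors depends only on $k$, $m$ and $\eta$. So for large $N$ there is a homogeneous set $R\subseteq I$ of size $kqm+k-1$. Let $X\in\binom R{k-1}$ be the set whose elements cut $R\setminus X$ into $k$ intervals $R_1<\dots<R_k$ of size $qm$ each.

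With positive probability, $\sum_{y\in R\setminus X}g_{X,y}\ge0$. On this event, let $Q_\ell$ consist of the $m$ elements $y\in R_\ell$ with the largest values $g_{X,y}$, breaking ties by the order. Let $t_\ell$ be the least of these $m$ values, rounded down to a multiple of $1/q$. The values on $R_\ell\setminus Q_\ell$ are at most $t_\ell+1/q$. Those on $Q_\ell$ exceed this bound by at most $2$, and $|Q_\ell|=|R_\ell|/q$. Hence
\[
0\le\sum_{\ell=1}^k\frac1{qm}\sum_{y\in R_\ell}g_{X,y}\le\sum_{\ell=1}^k\Big(t_\ell+\frac3q\Big),
\]
so $t\in\mathcal T$. Fix a value of $(t,Q_1,\dots,Q_k)$ that occurs with positive probability. Each $Q_\ell$ has $m$ elements, so we can extend $X$ by elements of $Q_1\cup\dots\cup Q_k$ to an $m$-set $M$ in which $X$ occupies the ranks that the common color assigns to $t$. Then $X=X(M,t)$, and yet $X$ is good for $(M,t)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

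As in~\cite{GKL,LWZ}, the constant $k^{-k}$ comes from the AM--GM inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By $(\clubsuit)$, the palette $\{(1,2,\dots,k)\}\subseteq[k]^k$ does not color $F$. So $\pi_{k-2}(F)\ge k^{-k}$ by Theorem~\ref{thm:lower}.

By Theorem~\ref{thm:upper}, it remains to show that every palette $\mathscr P\subseteq[s]^k$ with $|\mathscr P|>(s/k)^k$ colors $F$. Let $C_\ell\subseteq[s]$ be the projection of $\mathscr P$ to the $\ell$th coordinate. Then
\[
|C_1|+\dots+|C_k|\ge k\big(|C_1|\cdots|C_k|\big)^{1/k}\ge k|\mathscr P|^{1/k}>s.
\]
So two of the projections meet, that is, there are $i<j$ and $\alpha,\beta\in\mathscr P$ with $\alpha_i=\beta_j$. Take $F^1$, $F^2$ and the ordering that $(\spadesuit)$ provides for $i$ and $j$. Give the $\ell$-type sets of $F^1$ the color $\alpha_\ell$, and the $\ell$-type sets of $F^2$ the color $\beta_\ell$. The two rules agree on $\partial F^1\cap\partial F^2$ because $\alpha_i=\beta_j$. Every edge of $F^1$ receives the tuple $\alpha$ and every edge of $F^2$ receives $\beta$, so $\mathscr P$ colors $F$.
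\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We check $(\clubsuit)$ directly by following ranks along the three sequences. For $(\spadesuit)$ we use the edge partition from~\cite{LWZ} and essentially the same orderings, described so that one argument covers all pairs $i<j$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Since $t\ge k-2$, the last edge of each sequence avoids $a_1,\dots,a_{k-1}$. It follows that two edges share $k-1$ vertices exactly when they are consecutive in one sequence or are the first edges of two sequences.

Suppose that there is a vanishing ordering. If two edges share $k-1$ vertices, then their two unshared vertices have equal ranks, and each shared vertex has the same rank in both. So within the edges of one sequence, the rank of the $p$th term depends only on $p$ modulo $k$. Comparing the first edges shows that this dependence is the same for all three sequences. The last two terms of each sequence therefore compare in the same way. This gives $b_t<c_t<d_t<b_t$ or $b_t>c_t>d_t>b_t$, which is impossible. Hence $(\clubsuit)$ holds.

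Now fix $i<j$. Label the terms of each sequence with period $k$, so that its last $k$ terms receive
\[
1,\dots,j-2,\quad j+1,\dots,k,\quad j-1,\quad j,
\]
where either of the first two blocks may be empty. Only $b_t,c_t,d_t$ receive two different labels, namely $j-1$ as a penultimate term and $j$ as a last term. Let $L_\ell$ be the set of vertices labeled $\ell$, with these three placed in $L_{j-1}$ only. Put
\[
T=\{b_{t-k+2},\dots,b_t\}\cap(L_i\cup\dots\cup L_{j-1}).
\]
Along $P_b$, the vertices of $T$ appear with the labels $i,\dots,j-1$ in this order. Choose an ordering of all vertices with
\[
L_1<\dots<L_{i-1}<T<L_i\setminus T<\dots<L_k\setminus T,
\]
in which $T$ is ordered as in $P_b$ and $c_t<d_t$.

Let $e^*$ be the last edge of $P_d$. We claim that in every other edge, the rank of each vertex equals its label in the sequence containing that edge. An edge that is not last in its sequence has one vertex in each $L_\ell$ and meets $T$ in an initial segment of $T$, so the claim holds for it. In the last edge of $P_b$ or $P_c$, the first $k-1$ terms also lie in the preceding edge, so they are ordered by label. The last term lies above the penultimate one and below $L_{j+1}\cup\dots\cup L_k$, so it has rank $j$. This proves the claim.

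Let $F^1$ consist of $e^*$, and let $F^2$ consist of all other edges. Whenever two edges share $k-1$ vertices, their unshared vertices have the same label. So the ordering is vanishing for $F^2$, and it is trivially vanishing for $F^1$. The only member of $\partial F^1\cap\partial F^2$ is $S=\{d_{t-k+2},\dots,d_t\}$, which has one vertex in $L_\ell\setminus T$ for each $\ell\ne j$. Thus $S$ is $j$-type in $F^2$. Since $b_t\in T$ has rank $i$ in $e^*=S\cup\{b_t\}$, the set $S$ is $i$-type in $F^1$. Hence $(\spadesuit)$ holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}

The same proof recovers the characterization of zero density from~\cite{RRS-vanishing}. If $F$ has a vanishing ordering, then every nonempty palette colors it, so $\pi_{k-2}(F)=0$ by Theorem~\ref{thm:upper}. Otherwise $\pi_{k-2}(F)\ge k^{-k}$, as in Section~\ref{sec:main}.

Because Section~\ref{sec:sample} passes to a limit, the proof gives no explicit value of $\mu$ that forces a copy of $F$. The regularity method does give one, but it is extremely small. This suggests a quantitative question.

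\begin{problem}
Let $F$ satisfy $(\spadesuit)$. Is there a constant $C$ such that, for all $\eps\in(0,1/2)$, every sufficiently large $(k^{-k}+\eps,\eps^C,k-2)$-dense $k$-graph contains $F$?
\end{problem}

\end{document}
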